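\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cc}[theorem]{Crucial Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{A parallel to the measure algebra for inaccessible $\kappa$}
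\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For weakly compact $\kappa$, Shelah found a forcing notion which adds one
$\kappa$-real and is strategically complete, $\kappa^+$-c.c.\ and
$\kappa$-bounding, in parallel to random real forcing. We construct a
parallel to the measure algebra on a large product. If $\kappa$ is
supercompact, then after a $\kappa$-c.c.\ preparation there is, for every
$\lambda$, a forcing notion with the same three properties which adds
$\lambda$ many $\kappa$-reals, each making the model generated by its
predecessors meagre. With it the invariants of the meagre ideal can be moved
while $\gb_\kappa$ and $\gd_\kappa$ keep any prescribed regular values. For
example, both $\kappa^+<\cov(\cM_\kappa)<\gb_\kappa<\gd_\kappa$ and
$\kappa^+<\gb_\kappa<\gd_\kappa<\non(\cM_\kappa)$ are consistent.
\end{abstract}

\maketitle
\setcounter{section}{-1}

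\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction

\S(0A)\quad Aims: for a general audience

\S(0B)\quad For set theorists

\S(0C)\quad Preliminaries
\smallskip

\noindent\S1\quad Rules and good arrays
\begin{enumerate}
\item[{}] [We define the promises which a condition may make about many
coordinates at once.]
\end{enumerate}

\noindent\S2\quad Every rule can be obeyed
\begin{enumerate}
\item[{}] [We show that these promises are never contradictory.]
\end{enumerate}

\noindent\S3\quad Like the measure algebra
\begin{enumerate}
\item[{}] [We define $\bB_Y$ and prove that it is $\kappa^+$-c.c.,
$\kappa$-bounding and $\kappa$-strategically complete.]
\end{enumerate}

\noindent\S4\quad The effect on the Cicho\'n diagram
\begin{enumerate}
\item[{}] [We compute the invariants of the meagre ideal in the extension.]
\end{enumerate}

\section{Introduction}

\subsection*{(0A) Aims: for a general audience}

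In independence proofs random reals are usually added in large numbers. The
measure algebra on ${}^\lambda2$ adds $\lambda$ of them by one forcing which
satisfies the countable chain condition and adds no unbounded function from
$\omega$ to $\omega$. This allows one to change the cardinal invariants of
Baire category without changing the bounding and dominating numbers.

Now replace $\omega$ by an inaccessible cardinal $\kappa$. Shelah
\cite{Sh1004} discovered that for weakly compact $\kappa$ there is a parallel
$\bQ_\kappa$ to the forcing adding \emph{one} random real, although no measure
is available. One purpose of that construction was to lift the applications
of random forcing to $\kappa$. For this one needs a parallel to the algebra
adding \emph{many} random reals, which is item (M) in the list of desirable
properties in \cite[\S2A]{Sh1004}. We construct such a forcing.

\begin{theorem}\label{main}
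Let $\kappa$ be supercompact in $V$. There is a $\kappa$-c.c.\ forcing $\bP$
of cardinality $\kappa$ such that in $W=V^{\bP}$ the cardinal $\kappa$ is
inaccessible, and for every set of ordinals $Y\in V$ there is a forcing notion
$\bB_Y$, whose generic is a sequence $\langle x_\xi:\xi\in Y\rangle$ of members
of ${}^\kappa2$, such that:
\begin{enumerate}
\item[(a)] $\bB_Y$ is $\kappa$-strategically complete, $\kappa^+$-c.c.\ and
$\kappa$-bounding;
\item[(b)] up to isomorphism $\bB_Y$ depends only on the order type of $Y$,
and if $X\subseteq Y$, $X\in V$, then $\bB_X$ is a complete subforcing of
$\bB_Y$ with generic $\langle x_\xi:\xi\in X\rangle$;
\item[(c)] for every $\xi\in Y$, the set
${}^\kappa2\cap W[\langle x_\varepsilon:\varepsilon\in Y\cap\xi\rangle]$ is
$\kappa$-meagre in the extension.
\end{enumerate}
\end{theorem}

Write $\cM_\kappa$ for the ideal of $\kappa$-meagre sets.

\begin{theorem}\label{cichon}
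Let $\kappa$ be supercompact, and let $\nu_0\le\nu_1$ and $\nu$ be regular
cardinals above $\kappa$. In some extension preserving the cardinals
$\ge\kappa$, the cardinal $\kappa$ is inaccessible, $\gb_\kappa=\nu_0$,
$\gd_\kappa=\nu_1$, and
\[
\begin{aligned}
\non(\cM_\kappa)&=\max\{\nu_0,\nu\},&\qquad \cf(\cM_\kappa)&=\max\{\nu_1,\nu\},\\
\add(\cM_\kappa)&=\min\{\nu_0,\nu\},&\qquad \cov(\cM_\kappa)&=\min\{\nu_1,\nu\}.
\end{aligned}
\]
\end{theorem}

\subsection*{(0B) For set theorists}

Other random-like forcings adding one $\kappa$-real were given by Friedman and
Laguzzi \cite{FL} and by Cohen and Shelah \cite{CnSh}. Iteration is the
difficulty. Iterations with $(<\kappa)$-support add Cohen $\kappa$-reals, so
they are not bounding. The bounding iterations of Ros{\l}anowski and Shelah
\cite{RoSh} have $\kappa$-support and use iterands with a strong fusion
property. See \cite{vdV,Ro} for what goes wrong with the natural candidates.
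The models in \cite{BBFM,BGS} separate the higher Cicho\'n diagram only
vertically. The survey \cite{vdV} records a single horizontal separation with
$\kappa^{<\kappa}=\kappa$, namely Shelah's $\cov(\cM_\kappa)<\gd_\kappa$
\cite{Sh945}. Many $\kappa$-randoms are announced in \cite{Sh1004} as a topic
for later work, but we know of no published construction.

Theorem~\ref{cichon} with $\nu>\nu_1$ gives $\gd_\kappa<\non(\cM_\kappa)$,
and with $\nu<\nu_0$ it gives $\cov(\cM_\kappa)<\gb_\kappa$. These are Cases 2
and 3 of \cite[Theorem 5.9]{Sh1004}. The forcing responsible for them adds no
bounded subsets of $\kappa$.

Here is the plan. As in \cite{Sh1004}, a condition is a tree which is pruned
at a nowhere stationary set of levels, and bounding comes from reflection. At
such a level $\delta$ we promise that the generic sequence, cut down to
$\delta$ coordinates and to height $\delta$, is \emph{good}. Roughly, this
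means that it is produced by a well-behaved name from a late part of the
collapse which the preparation added at $\delta$. How late is prescribed by a
\emph{rule}, which may depend in an arbitrary way on the earlier coordinates,
including their values above $\delta$. This dependence gives clause (c) of
Theorem~\ref{main}. Two things must then be proved. Every rule can be obeyed
(\S2). And for every tree there is a level at which each good node of the tree
carries a whole condition inside the tree (Claim~\ref{seal}).

Some ingredients come from earlier work. Auxiliary hidden coordinates, and the
indiscernibility in clause (b), appear in Shelah's corrected iteration
\cite{Sh945,Sh1126}, which is not bounding. Describing an iteration by a game
played along the coordinates is standard in idealized forcing \cite{Za}. The
preparation is in the style of Laver \cite{La}.

We do not claim that the $x_\xi$ are $\bQ_\kappa$-generic, or that $\kappa$ is
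weakly compact in the final model. See Question~\ref{ques}.

\subsection*{(0C) Preliminaries}

\begin{definition}
1) A forcing notion is \emph{$\kappa$-strategically complete} when, for every
condition $p$, the player COM can last $\kappa$ rounds in the following game.
In each round COM and then INC choose a condition at least as strong as $p$
and as all earlier moves. It is \emph{$\kappa$-bounding} when every new member
of ${}^\kappa\kappa$ is everywhere below an old one.

2) A set $S$ of inaccessibles is \emph{nowhere stationary} when $S\cap\theta$
is non-stationary for every regular uncountable $\theta$. Every limit ordinal
is then the supremum of an increasing continuous sequence avoiding $S$.

3) A \emph{filtration} of a set $J$ of size $\le\delta$ is an increasing
continuous sequence $\langle J(\eta):\eta<\delta\rangle$ with union $J$ and
$|J(\eta)|\le|\eta|$.
\end{definition}

\begin{fact}\label{known}
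Let $\kappa$ be inaccessible.

1) {\rm(\cite[5.3]{Sh1004})} $\gb_\kappa\le\non(\cM_\kappa)$ and
$\cov(\cM_\kappa)\le\gd_\kappa$. Also
$\add(\cM_\kappa)=\min\{\gb_\kappa,\cov(\cM_\kappa)\}$ and
$\cf(\cM_\kappa)=\max\{\gd_\kappa,\non(\cM_\kappa)\}$.

2) {\rm(Landver, Blass--Hyttinen--Zhang; see \cite{BBFM,vdV})}
$\non(\cM_\kappa)$ is the least size of a family in ${}^\kappa\kappa$ such
that every function agrees unboundedly often with some member of it.
$\cov(\cM_\kappa)$ is the least size of a family such that every function is
eventually different from some member of it.
\end{fact}

From now on $\kappa$ is supercompact in $V$. By \cite{La} fix
$\ell:\kappa\to\kappa$ such that for every cardinal $\mu\ge\kappa$ there is
$j:V\to M$ with critical point $\kappa$, $j(\kappa)>\mu$,
${}^\mu M\subseteq M$ and $j(\ell)(\kappa)=\mu$.

\begin{definition}
1) A cardinal $\delta\le\kappa$ is \emph{active} if in $V$ it is Mahlo and
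closed under $\ell$. For active $\delta<\kappa$ let
$\mu_\delta=|\ell(\delta)+2|^\delta$ and $\Lambda_\delta=\mu_\delta^+$,
computed in $V$.

2) $\bC(\delta,\mu)$ is the set of partial functions
$c:\mu^+\times\delta\to\mu$ of size $<\delta$, ordered by extension. We call
$\{\zeta\}\times\delta$ the \emph{column} $\zeta$. The notation $\rest\zeta$,
applied to a condition, the forcing or a generic, means restriction to the
columns below $\zeta$.

3) $\bP$ is the Easton support iteration of length $\kappa$ which forces with
$\bC_\delta=\bC(\delta,\mu_\delta)$ at each active $\delta<\kappa$. Let $G$ be
generic, $W=V[G]$ and $W_\delta=V[G\rest\delta]$, and let $H_\delta$ be the
generic for $\bC_\delta$.
\end{definition}

We use the following standard properties; see \cite{Cu}.

\begin{fact}\label{prep}
1) For active $\delta\le\kappa$, the iteration up to $\delta$ is
$\delta$-c.c., the rest is $(<\delta)$-closed, and $\delta$ is inaccessible in
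$W$. So every subset of $V$ which lies in $W$ and has size $<\delta$ is
included in a set from $V$ of size $<\delta$.

2) For active $\delta<\kappa$, $\bC_\delta$ is $\Lambda_\delta$-c.c.\ and
$\Lambda_\delta=(\delta^+)^W$. The iteration above $\delta$ adds no sequences
shorter than the next active cardinal.

3) Let $\mu=\mu^\kappa$ and let $j$ be as above. Then $\kappa$ is active in
$M$, the next active cardinal of $M$ is above $\mu$, and $j(\bP)$ forces with
$\bC(\kappa,\mu)^W$ at stage $\kappa$. The models $M[G]$ and $W$ have the same
$\cH(\mu^+)$. If $H$ is $\bC(\kappa,\mu)$-generic over $W$, then in a further
extension $j$ lifts to $j:W\to W^*=M[G][H][G^*]$. The models $W[H]$, $M[G][H]$
and $W^*$ have the same subsets of $\kappa$, and $G^*$ adds no
$\mu^+$-sequences to $M[G][H]$.
\end{fact}

\section{Rules and good arrays}

\begin{definition}
1) An \emph{index set} is a well-ordered set belonging to $V$. An \emph{array}
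on $a\times\eta$ is a function $s:a\times\eta\to2$, where $a$ is a subset of an
index set and $\eta$ is an ordinal. The members of $a$ are its \emph{rows}.
For $\xi\in a$, $s\rest\xi$ is the restriction of $s$ to the rows before
$\xi$. For a partial function $t$, let $s[t]$ be obtained from $s$ by using
the values of $t$ wherever both are defined.

2) A \emph{frame} on an index set $J$ is a sequence
$\Pi=\langle J_\beta:\beta\in S\rangle$. Here $S$ is a nowhere stationary set
of active cardinals below $\kappa$, called the \emph{levels}, and each
$J_\beta\in V$ is a subset of $J$ of size $\le\beta$ in $V$.

3) $\Pi$ is a \emph{$V$-frame} if it belongs to $V$ and is a frame there. It
is \emph{locally in $V$} if for every level $\theta$ there is $\gamma<\theta$
such that $\Pi\rest(\gamma,\theta]$ is a $V$-frame.

4) A \emph{$\delta$-frame over} an index set $b$ is a pair $(J,\Pi)$, where
$J$ is an index set of size $\le\delta$ in $V$ whose order extends that of
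$b\subseteq J$, and $\Pi$ is a $V$-frame on $J$ with levels below $\delta$.
The members of $J\setminus b$ are the hidden rows.
\end{definition}

\begin{definition}\label{good}
The following notions are defined together, by induction on the active
cardinal $\delta\le\kappa$. Clauses (A) to (C) at $\delta$ use clause (D) only
below $\delta$.

(A) Let $\Pi$ be a frame on $J$, and let $a\subseteq J$ include $J_\beta$ for
every level $\beta\le\eta$. A \emph{rule} on $a\times\eta$ is a function $F$
which gives an ordinal $F(\beta,s\rest\xi)<\Lambda_\beta$ for every level
$\beta\le\eta$, array $s$ on $a\times\eta$ and row $\xi$. The array $s$
\emph{obeys $F$ above $\gamma$} when for every level $\beta\in(\gamma,\eta]$
and every $\xi\in J_\beta$,
\[
s\rest\big(\{\varepsilon\in J_\beta:\varepsilon\ge\xi\}\times\beta\big)
\ \text{ is good above }F(\beta,s\rest\xi).
\]
If $\gamma=0$ we just say that $s$ obeys $F$.

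(B) A \emph{$\delta$-tree} on $b$ is a family $K$ of partial functions from
$b\times\delta$ to $2$ of size $<\delta$ which is closed under restriction. A
\emph{$\gamma$-stem} is a partial function from $b\times\gamma$ to $2$ of size
$\le|\gamma|$. Fix a $\delta$-frame $(J,\Pi)$ over $b$, a filtration of $J$,
and a $\gamma$-stem $t$. Let $\gamma<\eta<\delta$ be such that $J(\eta)$
includes the rows of $t$ and all $J_\beta$ with $\beta\le\eta$. Then $K$ is
\emph{full above $(t,\gamma)$ at $\eta$} when there is a rule $F$ on
$J(\eta)\times\eta$ such that
\[
s\text{ obeys $F$ above }\gamma\quad\Rightarrow\quad s[t]\rest(b\times\delta)\in K .
\]
We say that $K$ is \emph{full above $(t,\gamma)$} if for some $\delta$-frame
this holds for a club of $\eta$. The filtration does not matter here.

(C) Work in $W_\delta$ with $\bC=\bC(\delta,\mu)$ and $\Lambda=\mu^+$. Here
$\mu=\mu_\delta$ if $\delta<\kappa$, and any $\mu=\mu^\kappa$ is allowed if
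$\delta=\kappa$. Let $b$ be an index set of size $\le\delta$, identified with
its order type. Let $\zeta\le\zeta'<\Lambda$, and let $\dot x$ be a
$\bC\rest\zeta'$-name for an array on $b\times\delta$. Put
\[
K(\dot x,d)=\{s:|s|<\delta\text{ and some extension of $d$ forces }
s\subseteq\dot x\}.
\]
A model $N\prec\cH(\Lambda)$ is \emph{small} if $|N|<\delta$ and
$\gamma_N=N\cap\delta\in\delta$. Suppose $\dot x,\zeta'\in N$. A condition $c$
is \emph{$N$-generic} if it is the union of a directed subset of
$N\cap(\bC\rest\zeta')$ which meets every dense open subset of
$\bC\rest\zeta'$ lying in $N$. Such a $c$ is included in $N$, and it decides
$\dot x$ on $(b\cap N)\times\gamma_N$. Call this value $t(c)$. It is a
$\gamma_N$-stem.

The name $\dot x$ is \emph{$(\zeta,\zeta')$-wide} if there are a
$\delta$-frame over $b$, a filtration, a club $E\subseteq\delta$, and
$z\in\cH(\Lambda)$ coding these objects and $\dot x,\zeta,\zeta'$, such that:
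\begin{quote}
if $N$ is small, $z\in N$, $c$ is $N$-generic, and $d\supseteq c$ has new
entries only in columns below $\zeta$, then $K(\dot x,d)$ is full above
$(t(c),\gamma_N)$ at every $\eta\in E$ above $\gamma_N$.
\end{quote}

(D) Let $\delta<\kappa$. An array on $b\times\delta$ is
\emph{$(\zeta,\zeta')$-good} if it differs in fewer than $\delta$ places from
the value, under $H_\delta$, of a $(\zeta,\zeta')$-wide name. It is \emph{good
above $\zeta$} if this holds for some $\zeta'$, and \emph{good} if it is good
above $0$.
\end{definition}

\begin{observation}\label{basic}
1) Being $(\zeta,\zeta')$-good at $\delta$ is preserved by changing fewer than
$\delta$ values, by restricting to a set of rows which lies in $V$, by
decreasing $\zeta$ and by increasing $\zeta'$.

2) Let $\Pi$ be a frame on $J$. For $x\in X$ let $\Pi^x$ be a $V$-frame on
$J^x\subseteq J$ which is contained in $\Pi$, that is, $S^x\subseteq S$ and
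$J^x_\beta\subseteq J_\beta$. Let $F^x$ be a rule for $\Pi^x$ on
$(a\cap J^x)\times\eta$. Assume each $\beta$ is a level of at most $\beta$ of
the $\Pi^x$. Then there is a rule $F$ for $\Pi$ on $a\times\eta$ such that, if
$s$ obeys $F$ above $\gamma$, its restriction to each $J^x$ obeys $F^x$ above
$\gamma$.

3) In $V$ let $(J^x,\Pi^x)$, for $x$ below some ordinal, be frames over
non-empty subsets $b^x$ of an index set $b$. The $J^x$ can be embedded over
$b$ into one index set $J\supseteq b$, so that $J^x$ precedes $J^y$ whenever
$b^x$ precedes $b^y$. If the levels of $\Pi^x$ are above $x$ for each $x$,
then $J_\beta=\bigcup_xJ^x_\beta$ defines a $V$-frame on $J$, the
\emph{amalgam}.

4) If $K$ is full above $(t,\gamma)$ and $t'\supseteq t$ is a $\gamma$-stem,
then $K$ is full above $(t',\gamma)$. If $K$ and $K'$ are full above
$(t,\gamma)$, so is $K\cap K'$.
\end{observation}

\begin{proof}
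1) The restriction of a wide name is wide by the same frame, as the omitted
rows become hidden. The rest is immediate.

2) Take the supremum of the relevant values of the $F^x$. It is below
$\Lambda_\beta=\beta^+$. Now use (1).

3) Make the hidden rows distinct new points. For a hidden row $y$ of $J^x$
take the least initial segment of $b$ which contains all points below $b^x$
and all points of $b^x$ below $y$. Put $y$ right after this segment. Among
hidden rows with the same segment, put first those lying above all of their
own $b^x$. Break the remaining ties by $x$ and then by the order of $J^x$.
This is a well-ordering as required. The levels of the amalgam form a diagonal
union of nowhere stationary sets, and $|J_\beta|\le\beta$.

4) Let $F$ work for $t$ at a large $\eta$, and put
$F'(\beta,h)=F(\beta,h[t'])$. If $s$ obeys $F'$ above $\gamma$, then by (1)
$s[t']$ obeys $F$ above $\gamma$. So $F'$ works for $t'$. For the second
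statement use (3) and (2).
\end{proof}

\begin{claim}\label{comp}
Let $b$ be divided into consecutive non-empty intervals $b^i$ ($i<\theta$), and
let $\zeta_i\le\zeta_i'\le\zeta_k$ for $i<k<\theta$.

1) In $W_\delta$ let $\dot x_i$ be a $\bC\rest\zeta'_i$-name for an array on
$b^i\times\delta$, and let $\dot x$ name their union. Let $(J^i,\Pi^i)$ be
$\delta$-frames over $b^i$ which, at levels above $\gamma$, are contained in a
$\delta$-frame $(J,\Pi)$ over $b$, with $J^i$ preceding $J^k$ for $i<k$.
Filter $J^i$ by $J^i\cap J(\eta)$. Fix $\eta$, a condition $d$, and a
$\gamma$-stem $t=\bigcup_it_i$ with $t_i$ living on $b^i$. Assume:
\begin{quote}
if $J^i$ meets $J(\eta)$, and $e\supseteq d\rest\zeta'_i$ has new entries only
below column $\zeta_i$, then $K(\dot x_i,e)$ is full above $(t_i,\gamma)$ at
$\eta$.
\end{quote}
Then $K(\dot x,d)$ is full above $(t,\gamma)$ at $\eta$.

2) If $\theta<\delta<\kappa$ and $s\rest(b^i\times\delta)$ is
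$(\zeta_i,\zeta'_i)$-good for each $i$, then $s$ is good above $\zeta_0$.
\end{claim}

\begin{proof}
1) We consider only those $i$ for which $J^i$ meets $J(\eta)$. There are fewer
than $\delta$ of them. Given an array $s$ on $J(\eta)\times\eta$, choose
$d_i,F_i,d_i^+$ by recursion, using a fixed well-ordering:
\begin{enumerate}
\item[(i)] $d_i=d\cup\bigcup_{k<i}d_k^+$, so it adds entries to $d$ only below
$\zeta_i$;
\item[(ii)] $F_i$ is a rule given by the assumption for $e=d_i\rest\zeta'_i$;
\item[(iii)] if the restriction of $s$ to $J^i$ obeys $F_i$ above $\gamma$,
then $d_i^+\supseteq d_i$ adds entries only below $\zeta_i'$ and forces
$s[t_i]\rest(b^i\times\delta)\subseteq\dot x_i$; otherwise $d_i^+=d_i$.
\end{enumerate}
The rule $F_i$ depends only on the rows of $s$ before $J^i$. So we get a rule
$F$ by following $F_i$ on the rows in $J^i$ and giving the value $0$
elsewhere. If $s$ obeys $F$ above $\gamma$, then by \ref{basic}(1) the first
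alternative of (iii) always occurs. Hence $d\cup\bigcup_id_i^+$ forces
$s[t]\rest(b\times\delta)\subseteq\dot x$.

2) Choose wide names $\dot x_i$ and witnesses for them. The sequence of these
choices lies in $W_\delta$. By \ref{prep}(1) the frames lie in a set from $V$
of $\rho<\delta$ many $\delta$-frames over intervals of $b$. Discard their
levels $\le\rho$ and form the amalgam. Let $E$ be the intersection of the
clubs, thinned so that the filtrations agree on it, and let $z$ code all the
data. If $N\ni z$ is small then $\theta,\rho<\gamma_N$, and an $N$-generic
condition restricts to an $N$-generic condition for each $\dot x_i$. By (1)
the union of the $\dot x_i$ is $(\zeta_0,\sup_i\zeta_i')$-wide. Its value
differs from $s$ in fewer than $\delta$ places.
\end{proof}

\begin{definition}
Let $F$ be a rule on $a\times\eta$.

1) $F$ is \emph{closed} when the following holds for every array $s$, level
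$\beta\le\eta$, rows $\xi<\xi'$ with $\xi\in J_\beta$, and initial segment $X$
of $J_\beta\cap[\xi,\xi')$. If $s\rest(X\times\beta)$ is good above
$F(\beta,s\rest\xi)$, then it is
$(F(\beta,s\rest\xi),F(\beta,s\rest\xi'))$-good.

2) Let $I$ be an interval of $a$, and let $h$ be an array on the rows before
$I$. An array $r$ on $I\times\eta$ \emph{solves $I$ over $h$ at level $\beta$}
when for every $\xi\in J_\beta\cap I$ the restriction of $r$ to
$\{\varepsilon\in J_\beta\cap I:\varepsilon\ge\xi\}\times\beta$ is good above
$F(\beta,h\cup r\rest\xi)$.
\end{definition}

\begin{claim}\label{glue}
1) Every rule is pointwise below a closed rule.

2) Let $F$ be closed, and let $I$ be divided into consecutive intervals, of
which fewer than $\beta$ meet $J_\beta$. If $r$ solves each of them at level
$\beta$, over the rows preceding it, then $r$ solves $I$ at level $\beta$.

3) Let the order type of $I$ have uncountable cofinality $\theta$, and let all
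levels be below $\theta$. Then $I$ can be divided into consecutive non-empty
intervals $I_i$ ($i<\theta$) so that for every level $\beta$ there is
$i<\beta$ with $J_\beta\cap I\subseteq\bigcup_{k\le i}I_k$.
\end{claim}

\begin{proof}
1) Raise $F(\beta,s\rest\xi')$ by recursion on $\xi'$. There are at most
$\beta$ pairs $(\xi,X)$ to respect.

2) A final segment of $J_\beta\cap I$ is divided into fewer than $\beta$
pieces, with first elements $\xi_k$. Put
$\zeta_k=F(\beta,h\cup r\rest\xi_k)$. The $k$-th piece is good above
$\zeta_k$, so by closedness it is $(\zeta_k,\zeta_l)$-good for every $l>k$.
Apply \ref{comp}(2).

3) Let $\langle\gamma_i:i<\theta\rangle$ be increasing, continuous and cofinal
in $\theta$, with $\gamma_0=0$, and avoiding the levels. Choose the intervals
so that they exhaust $I$ and so that $\bigcup_{k\le i}I_k$ includes
$J_\beta\cap I$ for all $\beta<\gamma_{i+1}$. This is possible because fewer
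than $\theta$ points are involved for each $i$. Every level $\beta$ lies in
some $(\gamma_i,\gamma_{i+1})$, and then $i<\beta$.
\end{proof}

\section{Every rule can be obeyed}

\begin{cc}\label{obey}
Work in $W$, or in an extension of $W$ with no new sequences of length
$<\kappa$. Let $\Pi$ be a frame which is locally in $V$, and let
$\eta\le\kappa$. Then every rule on $a\times\eta$ is obeyed by some array.
\end{cc}

\begin{claim}\label{top}
Let $\delta<\kappa$ be active and let $(J,\Pi)$ be a $\delta$-frame. Add
$\delta$ as a level, with $J_\delta=J$. Then every rule on $J\times\delta$ is
obeyed by some array.
\end{claim}

We prove the two claims by a simultaneous induction. The proof of \ref{obey}
for $\eta$ uses \ref{obey} below $\eta$ and \ref{top} for $\delta\le\eta$. The
proof of \ref{top} for $\delta$ uses \ref{obey} below $\delta$.

\begin{proof}[Proof of \ref{obey}]
We may assume that all levels are $\le\eta$ and that the rule $F$ is closed.
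If the levels are bounded below $\eta$, use the induction hypothesis and pad
with zeros.
\smallskip

\noindent\underline{Case 1}: $\eta$ is a level.

Choose an infinite $\gamma<\eta$ such that $\Pi\rest(\gamma,\eta]$ is a
$V$-frame. Let $A=\bigcup_{\beta\le\gamma}J_\beta$ and
$B=\bigcup_{\beta>\gamma}J_\beta$. So $|A|\le|\gamma|$ and $B\in V$. Regard
arrays on $B\times\eta$ as arrays on $a\times\eta$ by padding with zeros. For
levels $\beta>\gamma$ let
\[
F^+(\beta,h)=\sup\{F(\beta,h[m]):m\text{ an array on }A\times\gamma\}.
\]
This is below $\Lambda_\beta$ since $2^{|\gamma|}<\beta$. By \ref{top} and
\ref{basic}(1), some array $s$ on $B\times\eta$ obeys $F^+$ above $\gamma$.
For $\beta\le\gamma$ let $F^-(\beta,m\rest\xi)=F(\beta,s[m]\rest\xi)$. This is
a rule on $A\times\gamma$, so by the induction hypothesis some $m$ obeys it.
Then $s[m]$ obeys $F$ at the levels $\le\gamma$. It also does so at the higher
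levels, by \ref{basic}(1) and the choice of $F^+$.
\smallskip

\noindent\underline{Case 2}: $\eta$ is not a level, so it is the limit of the
levels.

We show by induction on the order type of an interval $I$ of $a$ that over any
$h$ some array solves $I$ at all levels. The case $I=a$ is the claim.

Suppose $I$ is one row. Then the rule gives a constant for each level. Let
$\langle\eta_i\rangle$ be increasing, continuous and cofinal in $\eta$, with
$\eta_0=0$, and avoiding the levels. Define solutions $r_i$ of height $\eta_i$
as follows. Let $r_{i+1}=r[r_i]$, where $r$ is a solution of height
$\eta_{i+1}$ given by the induction hypothesis. This is a solution by
\ref{basic}(1). At limits, and at the end, take unions.

If $I$ has a last row and other rows too, split off the last row and use
\ref{glue}(2). So let the order type of $I$ be a limit ordinal of cofinality
$\theta$. If $\theta>\eta$, then $I\cap\bigcup_\beta J_\beta$ is bounded in
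$I$, so we solve a proper initial segment and pad with zeros. If
$\theta=\eta$, divide $I$ as in \ref{glue}(3), solve the pieces in turn, and
use \ref{glue}(2).

Finally let $\theta<\eta$. Choose a cofinal $A\subseteq I$ of size $\theta$
which includes $J_\beta\cap I$ for all levels $\beta\le\theta$. Divide $I$
into the singletons from $A$ and the maximal intervals disjoint from $A$.
There are $\theta$ pieces, each of smaller order type than $I$. For an array
$m$ on $A\times\theta$, define $r_m$ on $I\times\eta$ by solving the pieces in
turn, using a fixed choice function. When the piece is a row $\xi\in A$,
overwrite the chosen solution below $\theta$ by the row $\xi$ of $m$ before
going on. By \ref{basic}(1) each piece is still solved at all levels above
$\theta$. Hence so is $I$, by \ref{glue}(2).

Now $r_m\rest\xi$ depends only on $m\rest\xi$. So
\[
F'(\beta,m\rest\xi)=F(\beta,h\cup r_m\rest\xi)
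\]
is a rule on $A\times\theta$ for the frame
$\langle J_\beta\cap I:\beta\in S,\ \beta\le\theta\rangle$. As $\theta<\eta$,
some $m$ obeys it. For this $m$, the array $r_m$ solves $I$ at the levels
$\le\theta$ as well.
\end{proof}

\begin{proof}[Proof of \ref{top}]
We may assume that the rule $F$ is closed. It lies in $W_\delta[H_\delta]$ by
\ref{prep}(2). Work in $W_\delta$ with $\bC=\bC_\delta$ and
$\Lambda=\Lambda_\delta$, and let $\dot F$ be a name for $F$ which is forced to
be a closed rule. Let $S\subseteq\delta$ be the set of levels of $\Pi$, and fix
a filtration of $J$. An interval $I$ of $J$ carries the frame
$\langle J_\beta\cap I:\beta\in S\rangle$ and the filtration $J(\eta)\cap I$.
We prove the following by induction on the order type of $I\ne\emptyset$. The
case $I=J$ gives the claim.

\begin{enumerate}
\item[$(*)$] Let $\zeta<\Lambda$, and let $\dot h$ be a $\bC\rest\zeta$-name
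for an array on the rows before $I$. Then there are $\zeta'<\Lambda$, a
$\bC\rest\zeta'$-name $\dot x$ for an array on $I\times\delta$, and a club
$E\subseteq\delta$, such that:
\begin{enumerate}
\item[(a)] $\dot x$ is $(\zeta,\zeta')$-wide, by the frame on $I$ and the club
$E$;
\item[(b)] for all $d\in\bC\rest\zeta$ and $\eta\in E$, the tree
$K(\dot x,d)$ is full above $(\emptyset,0)$ at $\eta$;
\item[(c)] it is forced that $\dot x$ solves $I$ over $\dot h$ at all levels
in $S\cup\{\delta\}$.
\end{enumerate}
\end{enumerate}

Call $\zeta$ \emph{sufficient} for $\dot h$ if $\dot h$ and all
$\dot F(\beta,\dot h)$ with $\beta\in S$ are $\bC\rest\zeta$-names, and
$\dot F(\delta,\dot h)\le\zeta$ is forced. By the chain condition every large
enough $\zeta<\Lambda$ is sufficient. Increasing $\zeta$ only strengthens
$(*)$, so assume that $\zeta$ is sufficient.
\smallskip

\noindent\underline{Case 1}: $I=\{\xi\}$.

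Call $r\in{}^{\delta>}2$ \emph{legal} if $r\rest\beta$ is good above
$F(\beta,h)$ whenever $\beta\in S$, $\xi\in J_\beta$ and $\beta$ is at most
the length of $r$. This notion depends only on $H_\delta\rest\zeta$. By
\ref{obey} and \ref{basic}(1), a legal sequence has legal extensions of every
greater length below $\delta$.

Let $\langle\gamma_i:i<\delta\rangle$ be increasing, continuous and cofinal in
$\delta$, with $\gamma_0=0$, and avoiding $S$. Through a fixed surjection of
$\mu_\delta$ onto ${}^{\delta>}2$, regard each column of the generic as a list
of members of ${}^{\delta>}2$. Let $\dot x\rest\gamma_{i+1}$ be the first entry
of column $\zeta+i$ which is a legal extension of $\dot x\rest\gamma_i$ of
length $\gamma_{i+1}$. It exists by genericity. At limits take unions, which
are legal. Put $\zeta'=\zeta+\delta$ and $E=\{\gamma_i:0<i<\delta\}$.

For (a), let $N,c,d$ be as in \ref{good}(C), with $z$ coding the
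construction, and let $\gamma=\gamma_N$. Then $\gamma_\gamma=\gamma$, $d$
forces $\dot x\rest\gamma=t(c)$, and $d$ has no entries in the columns
$\zeta+i$ for $i\ge\gamma$. Given $\eta=\gamma_k>\gamma$, extend $d$ below
column $\zeta$ to $d'$ deciding $\dot F(\beta,\dot h)$ for all $\beta\le\eta$
in $S$. Use these values as the rule. If $s$ obeys this rule above $\gamma$,
then $d'$ forces that $s[t(c)]$ is legal. For $\gamma\le i<k$, make
$s[t(c)]\rest\gamma_{i+1}$ the first entry of column $\zeta+i$. The resulting
condition forces $s[t(c)]\subseteq\dot x$.

The same argument with $\gamma=0$ gives (b). Clause (c) holds at the levels in
$S$ by construction. It holds at $\delta$ by (a), as $\zeta$ is sufficient.
\smallskip

In the remaining cases we divide $I$ into consecutive non-empty intervals
$I_i$ ($i<\theta$) of smaller order type. If $I$ has a last row, we split it
off and $\theta=2$. Otherwise $\theta\le\delta$ is the cofinality of $I$, and
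if $\theta=\delta$ we use the division from \ref{glue}(3).

By recursion on $i$ let $\dot h_i$ name
$\dot h\cup\bigcup_{k<i}\dot x_k$. Choose $\zeta_i$ sufficient for $\dot h_i$
and above $\zeta$ and all earlier $\zeta'_k$. Let $\zeta_i',\dot x_i,E_i$ be
given by $(*)$ for $I_i,\zeta_i,\dot h_i$. Let $\dot y$ name
$\bigcup_{i<\theta}\dot x_i$, and let $\zeta^*=\sup_i\zeta'_i$.
\smallskip

\noindent\underline{Case 2}: $\theta=\delta$.

We take $\dot x=\dot y$ and $\zeta'=\zeta^*$. Let $E$ be a club of ordinals
$\eta$ such that $\eta\in E_i$ for all $i<\eta$, and
$J(\eta)\cap I\subseteq\bigcup_{i<\eta}I_i$. Then (b) follows from
\ref{comp}(1).

For (a), let $N,c,d$ and $\gamma=\gamma_N$ be given. For $i<\gamma$, the
assumption of \ref{comp}(1) holds by (a) for $\dot x_i$. For $i\ge\gamma$, the
model $N$ misses $I_i$, and $d$ has no entries in the columns
$[\zeta_i,\zeta_i')$. Moreover, by \ref{glue}(3), $I_i$ misses $J_\beta$ for
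every $\beta\le\gamma$ in $S$. So the assumption holds with $t_i=\emptyset$,
by (b) for $\dot x_i$. This proves (a).

Clause (c) at the levels in $S$ follows from \ref{glue}(2),(3). For the level
$\delta$ let $\xi\in I_i$, and write $x$ for the value of $\dot x$. The rows
of $x$ in $I_i$ from $\xi$ on are good above $F(\delta,h\cup x\rest\xi)$. By
closedness they are $(F(\delta,h\cup x\rest\xi),\zeta_{i+1})$-good, since
$F(\delta,h_{i+1})\le\zeta_{i+1}$. By the proof of (a), the name
$\bigcup_{k>i}\dot x_k$ is $(\zeta_{i+1},\zeta^*)$-wide. Now apply
\ref{comp}(2) to these two pieces.
\smallskip

\noindent\underline{Case 3}: $\theta<\delta$.

Let $E=\bigcap_iE_i\setminus(\theta+1)$. By \ref{comp}(1) the name $\dot y$
satisfies (a) and (b). By \ref{glue}(2) it satisfies (c) at all levels above
$\theta$. Say that $\dot y$ \emph{succeeds} if it also solves $I$ over
$\dot h$ at the levels $\le\theta$. We strengthen (b) as follows.
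\begin{enumerate}
\item[(b)$^+$] For $d\in\bC\rest\zeta$ and $\eta\in E$ there is a rule such
that, for every $s$ obeying it, some extension of $d$ in $\bC\rest\zeta^*$
forces that $s\subseteq\dot y$ and that $\dot y$ succeeds.
\end{enumerate}
[Why? Repeat the proof of \ref{comp}(1) with one addition. Before choosing
$F_i$, extend $d_i$ below column $\zeta_i$ so that it decides
$\dot F(\beta,\dot h_i)$ for all levels $\beta\le\theta$. Then raise $F_i$, at
level $\beta$ and at the first row of $J_\beta\cap I_i$, to at least the
decided value. Let $s$ obey the resulting rule, and consider a generic
containing the condition obtained from $s$. There $y\supseteq s$.

Let $\beta\le\theta$ be a level and $\xi\in J_\beta\cap I_i$. By (c) for
$\dot x_i$, the rows of $y$ in $J_\beta\cap I_i$ from $\xi$ on, cut to height
$\beta$, are good above $\rho=F(\beta,h\cup y\rest\xi)$. If no later interval
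meets $J_\beta$ we are done. Otherwise let $I_k$ be the next one that does. By
closedness those rows are $(\rho,F(\beta,h_k))$-good. The remaining rows in
$J_\beta\cap I$ are good above $F(\beta,h_k)$, because $s$ obeys the raised
rule. Apply \ref{comp}(2).]

Now carry out the construction of $\dot y$ again and again, $\delta$ times. We
get an increasing sequence $\langle\zeta^n:n<\delta\rangle$ with
$\zeta^0=\zeta$, names $\dot y^n$ and clubs $E^n$, where $\dot y^n$ is built
over the same $\dot h$ with $\zeta^n$ in place of $\zeta$. We choose
$\zeta^{n+1}$ so large that $\dot y^n$, and the truth value of ``$\dot y^n$
succeeds'', depend only on the columns below $\zeta^{n+1}$.

It is forced that some $\dot y^n$ succeeds. Indeed, any condition $d$ misses
the columns $[\zeta^n,\zeta^{n+1})$ for some $n$. Apply (b)$^+$ to $\dot y^n$
and $d\rest\zeta^n$. By \ref{obey} some $s$ obeys the rule. This gives a
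condition which forces success and is compatible with $d$.

Let $\dot x$ name the first successful $\dot y^n$. Let
$\zeta'=\sup_n\zeta^n$, and replace $E$ by the intersection of $E^0$ with the
diagonal intersection of the $E^n$. Clause (c) is clear, and (b) follows from
(b)$^+$ for $\dot y^0$. For (a), an $N$-generic $c$ decides the first
successful $n$, and $n\in N$. So $c$ forces $\dot x=\dot y^n$, and we use (a)
for $\dot y^n$.
\end{proof}

\begin{observation}\label{new}
If an array on $b\times\delta$, with $b\neq\emptyset$, is good above $\zeta$,
then it is not in $W_\delta[H_\delta\rest\zeta]$.
\end{observation}

\begin{proof}
Otherwise some $c_0\in\bC\rest\zeta'$ forces $\dot x=\dot y$, where $\dot x$
is $(\zeta,\zeta')$-wide and $\dot y$ is a $\bC\rest\zeta$-name. By an
$\omega$-step closure argument find a small $N$ containing $z$ and $c_0$, and
an $N$-generic $c\supseteq c_0$. Let $\gamma=\gamma_N$ and $\xi\in b$. Extend
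$c$ below column $\zeta$ to $d$ deciding $\dot y(\xi,\gamma)$. The tree
$K(\dot x,d)$ is full above $(t(c),\gamma)$. It is therefore full above
$(t(c),\gamma+1)$, as $\gamma+1$ is not a level. By \ref{basic}(4) and
\ref{obey} it has members taking either value at $(\xi,\gamma)$. This is a
contradiction.
\end{proof}

\section{Like the measure algebra}

\subsection*{(3A) Reflection}

\begin{cc}\label{seal}
In $V$ let $u$ be an index set of size $\le\kappa$ with a filtration
$\langle u(\eta):\eta<\kappa\rangle$. Let $\dot K$ be a $\bP$-name for a
$\kappa$-tree on $u$, and let $\gamma<\kappa$. Then there are an active
$\delta\in(\gamma,\kappa)$ and a $\kappa$-frame $(J,\Pi)$ over $u$, with all
levels above $\delta$, such that $\bP$ forces:
\begin{quote}
if $t\in\dot K$ is a good array on $u(\delta)\times\delta$, then $\dot K$ is
full above $(t,\delta)$ by the frame $(J,\Pi)$.
\end{quote}
\end{cc}

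\begin{proof}
We may assume that $u$ is an ordinal below $\kappa^+$. Let $\mu=2^\kappa$ and
take $j:V\to M$ as in \ref{prep}(3). Up to isomorphism there are at most $\mu$
many $\kappa$-frames over $u$, so the set of their images under $j$ belongs to
$M$. Discard the levels $\le\kappa$ of these images. The remaining levels are
above $\mu$, so we can form the amalgam $(J^*,\Pi^*)\in M$. By elementarity it
is enough to show that $\kappa$ and $(J^*,\Pi^*)$ are as required in $M$ for
$j(\dot K)$.

Take a $j(\bP)$-generic $G*H*G^*$ over $V$ and lift to $j:W\to W^*$. The
$\kappa$-th set in the filtration of $j(u)$ is $j[u]$. Let $t^*\in j(K)$ be a
good array on $j[u]\times\kappa$, and let $t$ be its copy on $u\times\kappa$.
Then $t=\dot x_H[m]$, where $|m|<\kappa$ and $\dot x_H$ is the value of a name
$\dot x\in M[G]$ which is $(0,\zeta')$-wide in $M[G]$. By \ref{prep}(3) this
name is wide in $W$ too. Let $z$ be a witness.

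Since $t^*\in j(K)$, every restriction of $t$ of size $<\kappa$ is in $K$. Let
$c_0\in H\rest\zeta'$ force this over $W$. Thus
\[
s\in K(\dot x,c_0)\quad\Rightarrow\quad s[m]\in K. \tag{$\oplus$}
\]
In $W$ choose a transitive $N_0\prec\cH(\mu^+)$ of size $\mu$ with
$\mu\subseteq N_0$ and $z\in N_0$. Then $j\rest N_0\in W^*$. In $W^*$ the
model $N=j[N_0]$ is small for $j(\kappa)$, it contains $j(z)$, and
$\gamma_N=\kappa$. The condition $c=\bigcup j[H\rest\zeta']$ is $N$-generic and
extends $j(c_0)$. Its stem $t(c)$ is the copy of $\dot x_H$ on
$j[u]\times\kappa$.

As $j(\dot x)$ is wide in $W^*$, the tree $K(j(\dot x),c)$ is full above
$(t(c),\kappa)$. The frame witnessing this is the image of a $\kappa$-frame
over $u$. By \ref{basic}(2) we may use $(J^*,\Pi^*)$ instead. Finally
$t(c)[j(m)]=t^*$. So by the image of $(\oplus)$ under $j$, the tree $j(K)$ is
full above $(t^*,\kappa)$.
\end{proof}

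\subsection*{(3B) The forcing}

Work in $W$ and fix a set of ordinals $Y\in V$.

\begin{definition}
1) A \emph{region} is a subset of $Y\times\kappa$ of size $<\kappa$. A
\emph{tree} is a family $K$ of functions from regions to $2$ which is closed
under restriction and has a \emph{support}. A support is a set $u\in V$,
$u\subseteq Y$, $|u|\le\kappa$, such that
$s\in K\Leftrightarrow s\rest(u\times\kappa)\in K$.

2) A tree is full above $(t,\gamma)$ if it is so as a $\kappa$-tree on a
support containing the rows of $t$. By \ref{basic} the choice of support does
not matter. A tree is \emph{positive} if it is full above some $(t,\gamma)$,
and \emph{null} otherwise. It is \emph{$\gamma$-large} if it is full above
$(\emptyset,\gamma)$.

3) $\bB_Y$ is the set of positive trees, a smaller tree being a stronger
condition. For $X\subseteq Y$ in $V$, we identify $\bB_X$ with the set of
conditions having a support inside $X$.

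4) The \emph{cone} of $K$ at $s$ is $K^s=\{s':s'\cup s\in K\}$.
\end{definition}

Two conditions are compatible exactly when their intersection is positive. If
$p$ is full above $(t,\gamma)$, then so is $p^t$, and by \ref{basic}(4) so is
$p\cap K$ for every $\gamma$-large $K$. By \ref{obey}, a positive tree has
members with any prescribed region as domain.

\begin{claim}\label{ccc}
$\bB_Y$ satisfies the $\kappa^+$-c.c.
\end{claim}

\begin{proof}
Given $\kappa^+$ conditions, we may assume that each is full above a
$\gamma$-stem, for one fixed infinite $\gamma$. By the $\Delta$-system lemma
two of these stems, $t$ and $t'$, are compatible functions. By \ref{basic}(4)
the intersection of the two conditions is full above $(t\cup t',\gamma)$.
\end{proof}

\begin{claim}\label{many}
Let $K_i$ ($i<\kappa$) be trees, $R$ a region and $\gamma<\kappa$. There are a
$\gamma$-large tree $K$ and regions $R_i\supseteq R$ such that:
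\begin{quote}
if $s\in K$, $R_i\subseteq\dom(s)$ and $s\rest R_i\in K_i$, then $s\in K_i$,
and $K_i$ is full above $(s\rest R_i,\delta)$ for some $\delta$.
\end{quote}
\end{claim}

\begin{proof}
Choose a common support $u\in V$ containing the rows of $R$, and a filtration
of $u$ in $V$. Choose in $V$ a sequence of names for the $K_i$, each forced to
be a $\kappa$-tree on $u$. Apply \ref{seal} to them by recursion in $V$. We get
levels $\delta_i>\gamma+\sup_{k<i}\delta_k$ and $\kappa$-frames $(J^i,\Pi^i)$
with levels above $\delta_i$. Starting high enough, we may assume that
$R_i=u(\delta_i)\times\delta_i$ includes $R$. The set $\{\delta_i:i<\kappa\}$
is discrete, hence nowhere stationary. Let $(J,\Pi)$ be the amalgam of all
$(J^i,\Pi^i)$ and the frame which has the set $u(\delta_i)$ at level
$\delta_i$.

Let $K$ consist of those $s$ such that, whenever $R_i\subseteq\dom(s)$, the
array $s\rest R_i$ is good and
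$s\rest R_i\in K_i\Rightarrow s\in K_i$. This is a tree with support $u$, and
the displayed property holds by \ref{seal}.

It remains to see that $K$ is $\gamma$-large. For a club of $\eta$, the
ordinal $\eta$ is not a level, and for every $i$ with $\delta_i<\eta$ and
every good $t\in K_i$ with domain $R_i$, the tree $K_i$ is full above
$(t,\delta_i)$ at $\eta$. Choose a rule for each such pair $(i,t)$. A level
$\beta$ is relevant only for the pairs with $\delta_i<\beta$, and there are at
most $\beta$ of them. So we can merge the rules by \ref{basic}(2).

Let $s$ obey the merged rule, and let $\delta_i<\eta$. Then $t=s\rest R_i$ is
good, since $\delta_i$ is a level. If $t\in K_i$, then
$s\rest(u\times\kappa)=s[t]\rest(u\times\kappa)$ belongs to $K_i$. Hence
$s\rest(u\times\kappa)\in K$.
\end{proof}

\begin{claim}\label{read}
Let $\gamma<\kappa$.

1) For every condition $p$ and region $R$ there is $s$ with
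$R\subseteq\dom(s)$ such that $p^s$ is a condition.

2) If $L_\alpha$ ($\alpha<\kappa$) are null trees, then there are a
$\gamma$-large tree $K$ and regions $R_\alpha$ such that no member of
$K\cap L_\alpha$ has domain $R_\alpha$.

3) If $A_\alpha$ ($\alpha<\kappa$) are maximal antichains of $\bB_Y$, then
there are a $\gamma$-large tree $K$ and regions $R_\alpha$ such that, for
every $s\in K$ with domain $R_\alpha$, the cone $K^s$ is included in a member
of $A_\alpha$.
\end{claim}

\begin{proof}
1) Let $p$ be full above $(t,\gamma')$. Apply \ref{many} with $K_0=p$ and
$\gamma'$. The tree $p\cap K$ is positive, so it has a member $s$ with domain
$R_0$. Then $p$ is full above $s$, and so is $p^s$.

2) This is immediate from \ref{many}.

3) By \ref{ccc} we can list $\bigcup_\alpha A_\alpha$ as
$\langle r_i:i<\kappa\rangle$. Let $K'$ and $R_i'$ be given by \ref{many} for
the $r_i$. Let $L_\alpha$ be the set of $s\in K'$ for which there is no $i$
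with $r_i\in A_\alpha$, $R_i'\subseteq\dom(s)$ and $s\rest R_i'\in r_i$. This
is a tree. It is null, since otherwise $L_\alpha\cap r_i$ would be positive
for some $r_i\in A_\alpha$, and would have a member with domain $R_i'$.

Let $K''$ and $R_\alpha$ be given by (2) for the $L_\alpha$, and put
$K=K'\cap K''$. If $s\in K$ has domain $R_\alpha$, then
$s\in K'\setminus L_\alpha$. So for some $r_i\in A_\alpha$ we have
$R'_i\subseteq\dom(s)$ and $s\rest R_i'\in r_i$. By the choice of $K'$ this
gives $K^s\subseteq r_i$.
\end{proof}

By \ref{read}(1), a generic filter determines an array $x$ on
$Y\times\kappa$, namely the union of those $s$ for which some cone $p^s$ is in
the filter. Let $x_\xi$ be the row $\xi$ of $x$. If $p$ is in the filter and
$R$ is a region, then $x\rest R\in p$, and the cone of $p$ at $x\rest R$ is in
the filter.

\begin{conclusion}\label{concl}
1) The intersection of fewer than $\kappa$ dense open subsets of $\bB_Y$ is
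dense.

2) Let $\dot f$ be a $\bB_X$-name for a function from $\kappa$ to $W$, where
$X\subseteq Y$ is in $V$. Below every condition of $\bB_Y$ there is one which,
for some regions $R_\alpha\subseteq X\times\kappa$ and functions
$\Phi_\alpha$, forces $\dot f(\alpha)=\Phi_\alpha(x\rest R_\alpha)$ for all
$\alpha<\kappa$. In particular $\bB_Y$ is $\kappa$-bounding.

3) Clause (b) of Theorem~\ref{main} holds, and the generic filter is
computable from $x$.
\end{conclusion}

\begin{proof}
Let $p$ be full above $(t,\gamma)$.

1) Choose a maximal antichain $A_\alpha$ inside each of the given sets, and
apply \ref{read}(3). By \ref{read}(1), $p\cap K$ has a positive cone at some
$s$ whose domain includes all the relevant $R_\alpha$. This cone is in all the
given sets.

3) Let $A$ be a maximal antichain of $\bB_X$, and apply \ref{read}(3) in
$\bB_X$. As in (1), some positive cone of $p\cap K$ is included in a member of
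$A$. So $A$ is maximal in $\bB_Y$. An order isomorphism between sets of
ordinals from $V$ lies in $V$, so it preserves supports, frames and goodness.

If $p$ is not in the generic filter, then $p\cap q$ is null for some $q$ in
the filter. By \ref{read}(2) and density, $x\rest R\notin p\cap q$ for some
region $R$, and hence $x\rest R\notin p$. So the filter consists exactly of
the conditions which contain $x\rest R$ for all regions $R$.

2) Apply \ref{read}(3) in $\bB_X$ to antichains deciding the values
$\dot f(\alpha)$, and take $p\cap K$. Each $\Phi_\alpha$ has fewer than
$\kappa$ values, which gives bounding.
\end{proof}

\subsection*{(3C) Strategic completeness}

\begin{claim}\label{generic}
Let $\mu=\mu^\kappa\ge|Y|$, and let $H$ be $\bC(\kappa,\mu)$-generic over $W$.
For every $p\in\bB_Y$, the model $W[H]$ contains a $\bB_Y$-generic filter over
$W$ to which $p$ belongs.
\end{claim}

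\begin{proof}
In $W[H]$ write $[K]$ for the set of arrays on $Y\times\kappa$ all of whose
restrictions to regions are in $K$. We first obtain rules of height $\kappa$.
\begin{enumerate}
\item[$(*)$] Let $K\in W$ be a tree with support $u$ which is full above
$(t,\gamma)$ by the frame $(J,\Pi)$. Then in $W[H]$ there is a rule on
$J\times\kappa$ such that, if $s$ obeys it above $\gamma$, all restrictions of
$s[t]\rest(u\times\kappa)$ to regions are in $K$.
\end{enumerate}
[Why? Lift $j$ as in \ref{prep}(3). The ordinal $\kappa$ belongs to the image
of every club from $W$. So in $W^*$ the tree $j(K)$ is full above
$(j(t),\gamma)$ at $\kappa$. This gives a rule on $j[J]\times\kappa$. The part
of $j(\Pi)$ up to $\kappa$ is just the copy of $\Pi$, since $\kappa$ is not
one of its levels. Copy the rule to $J\times\kappa$. By \ref{prep}(3) it lies
in $W[H]$ and is defined on all the arrays there.]

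In $W$ there are at most $\mu$ trees and at most $\mu$ maximal antichains. So
in $W[H]$ we can list all null trees and maximal antichains from $W$ as
$\langle O_\alpha:0<\alpha<\kappa\rangle$. By \ref{basic}(3) fix an index set
$J\supseteq Y$ into which a copy of every $\kappa$-frame over a subset of $Y$
is embedded.

Let $p$ be full above $(t,\gamma_0)$, and put $K_0=p$. By recursion on
$\alpha<\kappa$ we choose an increasing continuous sequence of ordinals
$\gamma_\alpha$, trees $K_\alpha$, and $V$-frames $\Pi^\alpha$ and
$\Sigma^\alpha$ on $J$ with levels above $\gamma_\alpha$, such that:
\begin{enumerate}
\item[(a)] for $\alpha>0$, $K_\alpha$ is the $\gamma_\alpha$-large tree given
for $O_\alpha$ by \ref{read}(2) or \ref{read}(3);
\item[(b)] $\Pi^\alpha$, on a suitable subset of $J$, witnesses that
$K_\alpha$ is full above $(t,\gamma_\alpha)$;
\item[(c)] above $\gamma_\alpha$, $\Sigma^\alpha$ contains $\Pi^k$ for all
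$k\le\alpha$;
\item[(d)] if $\alpha<\alpha'$ then $\gamma_{\alpha'}$ is not a level of
$\Sigma^\alpha$.
\end{enumerate}
For (c), let $\theta$ be the first active cardinal above $\gamma_\alpha$. By
\ref{prep}(1) the frames $\Pi^k$, $k\le\alpha$, lie in a set from $V$ of fewer
than $\theta$ $V$-frames on $J$. Take their union at the levels $\ge\theta$.
For (d), fix a club avoiding the levels of $\Sigma^\alpha$, and choose all
later $\gamma_{\alpha'}$ inside it.

Let $\Pi$ agree with $\Sigma^\alpha$ on each interval
$(\gamma_\alpha,\gamma_{\alpha+1})$ and have no other levels. Its levels avoid
the club $\{\gamma_\alpha:\alpha<\kappa\}$. So $\Pi$ is a frame in $W[H]$, and
it is locally in $V$. By (c) and (d) it contains every $\Pi^\alpha$. Merge the
rules given by $(*)$ for the $K_\alpha$, using \ref{basic}(2). By \ref{obey}
some array $s$ on $J\times\kappa$ obeys the merged rule. Then
$x=s[t]\rest(Y\times\kappa)$ belongs to every $[K_\alpha]$.

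By (a), $x\notin[L]$ for every null tree $L\in W$. Also, every maximal
antichain from $W$ has a member $r$ with $x\in[r]$. Hence
$\{q\in\bB_Y:x\in[q]\}$ is closed under intersections and is a generic filter.
It contains $p$.
\end{proof}

\begin{conclusion}\label{strat}
$\bB_Y$ is $\kappa$-strategically complete.
\end{conclusion}

\begin{proof}
Given $p$, let $\dot g$ be a $\bC(\kappa,\mu)$-name for a filter as in
\ref{generic}. The player COM keeps an increasing sequence of conditions
$c_\alpha\in\bC(\kappa,\mu)$, where $c_\alpha$ forces all moves made before
round $\alpha$ into $\dot g$. At limit rounds COM takes the union.

In round $\alpha$, the set $\{q:c_\alpha\Vdash q\notin\dot g\}$ is not dense,
because $\dot g$ is generic. Choose $q$ with no extension in this set. Every
extension of $q$ is then compatible with $p$ and with each earlier move. So by
\ref{concl}(1) some extension of $q$ is included in all of them, and COM plays
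it. The reply of INC also extends $q$. Hence some
$c_{\alpha+1}\supseteq c_\alpha$ forces that reply into $\dot g$.
\end{proof}

\section{The effect on the Cicho\'n diagram}

For $\xi\in Y$ let $W^\xi=W[\langle x_\varepsilon:\varepsilon\in Y\cap\xi\rangle]$.
Fix in $V$ an unbounded nowhere stationary set $D\subseteq\kappa$ of active
cardinals.

\begin{claim}\label{evdif}
If $f\in W^\xi$ belongs to $\prod_{\delta\in D}{}^\delta2$, then
$x_\xi\rest\delta\ne f(\delta)$ for all large enough $\delta\in D$.
\end{claim}

\begin{proof}
By \ref{concl}(2) it is enough to consider a condition $p$ which forces
$\dot f(\delta)=\Phi_\delta(x\rest R_\delta)$ for $\delta\in D$, where
$R_\delta\subseteq(Y\cap\xi)\times\kappa$ and $\Phi_\delta$ takes values in
${}^\delta2$. Let $p$ be full above $(t,\gamma)$. Let $K$ consist of those $s$
such that, for every $\delta\in D$ above $\gamma$ with
$R_\delta\cup(\{\xi\}\times\delta)\subseteq\dom(s)$, the row $\xi$ of $s$ below
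$\delta$ differs from $\Phi_\delta(s\rest R_\delta)$.

Use the frame which has the set $\{\xi\}$ at each level $\delta\in D$ above
$\gamma$. For a club of $\eta$, the rows before $\xi$ up to height $\eta$
determine $\Phi_\delta(s\rest R_\delta)$ for all levels $\delta\le\eta$. Let
the rule give a $\zeta$ such that this value lies in
$W_\delta[H_\delta\rest\zeta]$. By \ref{new}, $K$ is $\gamma$-large. So
$p\cap K$ is a condition, and it forces the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Clauses (a) and (b) are \ref{ccc}, \ref{concl} and \ref{strat}. For (c),
consider the set of $y\in{}^\kappa2$ such that
$\langle y(\delta+i):i<\delta\rangle\ne x_\xi\rest\delta$ for all large enough
$\delta\in D$. It is $\kappa$-meagre, and by \ref{evdif} it includes
${}^\kappa2\cap W^\xi$.
\end{proof}

To get exact values in Theorem~\ref{cichon} we need a complementary property.
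Given $h\in{}^\kappa\kappa\cap W$, choose in $W$ pairwise disjoint intervals
$Z_\alpha=[\pi(\alpha),\pi(\alpha)+h(\alpha))$ with
$\pi(\alpha)\ge\max\{\alpha,h(\alpha)\}$. Let $g^h_\xi(\alpha)$ be the least
$i<h(\alpha)$ with $x_\xi(\pi(\alpha)+i)=1$, or $0$ if there is none.

\begin{claim}\label{match}
If $f\in{}^\kappa\kappa\cap W^\xi$ and $f(\alpha)<h(\alpha)$ for unboundedly
many $\alpha$, then $g^h_\xi(\alpha)=f(\alpha)$ for unboundedly many $\alpha$.
\end{claim}

\begin{proof}
Let $p$ force the assumption. By \ref{concl}(2) we may assume that $p$ forces
$\dot f(\alpha)=\Phi_\alpha(x\rest R_\alpha)$, with
$R_\alpha\subseteq(Y\cap\xi)\times\kappa$. By bounding we may also assume,
for some $k\in{}^\kappa\kappa\cap W$, that $p$ forces every interval
$[\alpha_0,k(\alpha_0))$ to contain an $\alpha$ with $\dot f(\alpha)<h(\alpha)$.

Let $p$ be full above $(t,\gamma)$, and take any $\alpha_0>\gamma$. Let $R$ be
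a region including $R_\alpha$ and $\{\xi\}\times Z_\alpha$ for all
$\alpha\in[\alpha_0,k(\alpha_0))$. Apply \ref{many} with $K_0=p$ to get $K$
and a region $R^*\supseteq R$. Let $F$ be a rule witnessing that $p\cap K$ is
full above $(t,\gamma)$ at some $\eta$, so large that $R^*$ lies in the domain
of the arrays concerned.

For an array $s$, let $\alpha(s)$ be the least
$\alpha\in[\alpha_0,k(\alpha_0))$ for which
$i=\Phi_\alpha(s[t]\rest R_\alpha)$ is below $h(\alpha)$. Let $s^\dagger$ be
obtained from $s$ by changing row $\xi$ on $Z_{\alpha(s)}$ so that its only
$1$ there is at $\pi(\alpha(s))+i$. If $\alpha(s)$ does not exist, let
$s^\dagger=s$. Each $s^\dagger\rest\varepsilon$ depends only on
$s\rest\varepsilon$. So by \ref{obey} some $s$ obeys the rule
$F'(\beta,s\rest\varepsilon)=F(\beta,s^\dagger\rest\varepsilon)$.

Then $s^\dagger$ obeys $F$. Indeed, a level $\beta\le\pi(\alpha(s))$ does not
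see the change, and for a higher level $\beta$ fewer than $\beta$ values were
changed. Hence $s'=s^\dagger[t]\rest R^*$ belongs to $p\cap K$, and so
$p^{s'}$ is a condition. It forces $x\rest R^*=s'$. By the choice of $k$ it
follows that $\alpha(s)$ exists. The condition $p^{s'}$ forces that $g^h_\xi$
and $\dot f$ agree at $\alpha(s)$, and $\alpha(s)\ge\alpha_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cichon}]
Make $\kappa$ indestructibly supercompact \cite{La}. Then use the
$(<\kappa)$-directed closed, $\kappa^+$-c.c.\ forcing of Cummings and Shelah
\cite{CuSh} to embed the order $\nu_0\times\nu_1$ cofinally into
$({}^\kappa\kappa,\le^*)$. Call the resulting model $V$. In it $\kappa$ is
supercompact, $\gb_\kappa=\nu_0$ and $\gd_\kappa=\nu_1$.

Force with $\bP$ and then with $\bB_\nu$. Both steps are $\kappa$-bounding and
$\kappa^+$-c.c. So they preserve $\gb_\kappa$, $\gd_\kappa$ and the cardinals
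$\ge\kappa$, and every unbounded family remains unbounded. The cardinal
$\kappa$ stays inaccessible. By the chain condition, any fewer than $\nu$
members of ${}^\kappa\kappa$ belong to a single $W^\xi$ with $\xi<\nu$. We now
use \ref{known}.

By \ref{evdif}, after coding, for each $\xi<\nu$ there is a function
eventually different from all members of ${}^\kappa\kappa\cap W^\xi$. Hence
$\cov(\cM_\kappa)\le\nu\le\non(\cM_\kappa)$.

Let $\mathcal U\in W$ be an unbounded family of size $\nu_0$. By \ref{match},
every function agrees unboundedly often with $g^h_\xi$ for some
$h\in\mathcal U$ and $\xi<\nu$. So $\non(\cM_\kappa)\le\max\{\nu_0,\nu\}$.

Given fewer than $\min\{\nu_1,\nu\}$ functions, choose $h$ which exceeds each
of them unboundedly often. By bounding we may take $h\in W$. By \ref{match},
for large $\xi$ the function $g^h_\xi$ agrees with each of them unboundedly
often. So $\cov(\cM_\kappa)\ge\min\{\nu_1,\nu\}$.

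Together with \ref{known}(1), these inequalities give all four values.
\end{proof}

\begin{question}\label{ques}
1) Can the coordinates be made $\bQ_\kappa$-generic over their predecessors?
In particular, is $\gd_\kappa<\cov(\bQ_\kappa)$ consistent?

2) Can $\kappa$ remain weakly compact after forcing with $\bB_Y$? Is a weakly
compact cardinal enough for Theorem~\ref{main}?
\end{question}

\end{document}
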